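\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,esint,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ep}{\varepsilon}
\newcommand{\DMO}{\mathrm{DMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\journal{}

\begin{document}

\begin{frontmatter}
\title{Interior Second Order Regularity for Anisotropic Stokes Systems under a Pointwise Dini Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interior spatial $C^2$ estimates for time-dependent Stokes systems are known when the coefficients act in the same way on every component of the velocity and have $L_2$-Dini mean oscillation in space. We prove them for a general viscosity tensor, measurable in time, under a Dini condition on the $L_1$ mean oscillation in which the supremum is taken outside the integral. The second derivatives of the velocity are only assumed to be integrable, and no condition is put on the pressure. We obtain an explicit modulus of continuity for the second derivatives in space, and for the gradient of the curl in space and time. For H\"older coefficients we obtain Schauder estimates in $L_s(C^\alpha)$ for all $1<s\le\infty$. Counterexamples show that the Dini condition, the exponent $1$, the smallness at small scales and the time integrability of the velocity cannot be relaxed.
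\end{abstract}
\end{frontmatter}

\section{Introduction}

We study the interior regularity of the second spatial derivatives of solutions to the Stokes system
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
u_t-A^{ij}(x,t)D_{ij}u+\nabla p=f&\mbox{in }Q_2,\\[1mm]
\dv u=g&\mbox{in }Q_2.
\end{array}\right.
\end{equation}
Here $Q_2=B_2\times(-4,0)\subset\R^n\times\R$ with $n\ge2$, each $A^{ij}=(a^{ij}_{kl})$ is an $n\times n$ matrix, and repeated indices are summed. The viscosity tensor $A$ is measurable and subject to the following condition.

\smallskip
\noindent({\bf H}) Ellipticity on solenoidal directions: for some $\lambda\in(0,1]$,
\[
|a^{ij}_{kl}|\le\lambda^{-1},\qquad
a^{ij}_{kl}\,\xi_i\xi_j\eta_k\eta_l\ge\lambda|\xi|^2|\eta|^2
\quad\mbox{for all }\xi,\eta\in\R^n\mbox{ with }\xi\cdot\eta=0.
\]
By a \emph{solution} we mean a field $u\in L_1(-4,0;W^2_1(B_2))$ that satisfies \eqref{sys} in the sense of distributions, with $f\in L_1(Q_2)$ and some distribution $p$. We call $A$ \emph{scalar} if $a^{ij}_{kl}=a^{ij}\delta_{kl}$. The linearization of a non-Newtonian stress is in general not scalar (cf. \cite{BP}).

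Global Schauder estimates for Stokes systems go back to Solonnikov \cite{So}. Locally, Serrin's solutions $u=\kappa(t)\nabla h(x)$ with $h$ harmonic \cite{Se} rule out any gain of regularity in time for the velocity. R.~Dong, Li and Wang \cite{DLW} proved that spatial regularity survives. If $A$, $f$ and $Dg$ are $C^\alpha$ in $x$ and $u\in W^{2,1}_2$, then $D^2u$ is $C^\alpha$ in $x$ and $D\nabla\times u\in C^{\alpha,\alpha/2}$. The divergence form is treated in \cite{DL}, and interior $L_p$ estimates in \cite{DP,DKw1}. H.~Dong and Kwon \cite{DKw2} then obtained spatial $C^1$, $C^2$ and Schauder estimates for coefficients with $L_2$-Dini mean oscillation in $x$. To our knowledge this is the strongest result available.

These interior results concern scalar $A$. In that case the curl satisfies a parabolic equation once the coefficients are frozen. For a general tensor it satisfies no such closed local equation. On the other hand, $L_1$-Dini mean oscillation is known to suffice for elliptic and parabolic equations \cite{DKi,DEK} and for stationary Stokes systems \cite{CD}. We reach general tensors and the exponent $1$ for \eqref{sys}, under a condition that is weaker still.

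For $F\in L_1(Q_2)$ put
\[
o_F(x,t,\rho)=\fint_{B_\rho(x)}|F(y,t)-\overline{(F)}_{B_\rho(x)}(t)|\,dy
\]
if $B_\rho(x)\times\{t\}\subset Q_2$, and $o_F=0$ otherwise. Define
\[
\omega_F(x,t,\rho)=\fint_{t-\rho^2}^{t+\rho^2}o_F(x,\tau,\rho)\,d\tau,\qquad
\omega^*_F(x,\rho)=\esssup_t o_F(x,t,\rho),
\]
\[
\cD_F(r)=\sup_{x,t}\int_0^1\min\Big\{1,\frac r\rho\Big\}\,\omega_F(x,t,\rho)\frac{d\rho}\rho ,
\]
and define $\cD^*_F$ in the same way from $\omega^*_F$. Both functions are nondecreasing and at most double when $r$ doubles. Moreover $\cD_F(r)\le\cD_F^*(r)\le C[F]_{x,\alpha}r^\alpha$ for $0<\alpha<1$. For $q>0$ we write $F\in\DMO_q$ if
\[
\int_0^1\omega^{(q)}_F(\rho)\frac{d\rho}\rho<\infty,\quad\mbox{where}\quad
\omega_F^{(q)}(\rho)^q=\sup_{x,t}\fint_{t-\rho^2}^{t+\rho^2}\fint_{B_\rho(x)}|F-\overline{(F)}_{B_\rho(x)}|^q ,
\]
with the same convention outside $Q_2$. Below, $L_s(L_1)$ stands for $L_s(-4,0;L_1(B_2))$.

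Our results are as follows.

\begin{theorem}\label{T1}
There is $\delta>0$, depending only on $n$ and $\lambda$, with the following property. Suppose that $(H)$ holds, that $\cD_A(R_0)\le\delta$ for some $R_0\in(0,1]$, and that $u$ is a solution of \eqref{sys} with
\[
\cK:=\|u\|_{L_\infty(L_1)}+\cD_f(1)+\cD^*_{Dg}(1)<\infty .
\]

(i) Let $\sigma(r)=\cK\big(r+\cD_A(r)\big)+\cD_f(r)+\cD^*_{Dg}(r)$. Then $\|D^2u\|_{L_\infty(Q_1)}\le C\cK$, and for almost all $t,\tau\in(-1,0)$ and $x,y\in B_1$,
\begin{align*}
|D^2u(x,t)-D^2u(y,t)|&\le C\sigma(|x-y|),\\
|D\nabla\times u(x,t)-D\nabla\times u(y,\tau)|&\le C\sigma\big(|x-y|+|t-\tau|^{1/2}\big).
\end{align*}

(ii) Suppose also that $p\in L_\infty(L_1)$, that $g_t=\dv\Gamma$ with $\Gamma\in L_1(Q_2)$, and that
\[
\sigma^*(r):=\big(\cK+\|p\|_{L_\infty(L_1)}\big)r+\cK\cD^*_A(r)+\cD^*_f(r)+\cD^*_{Dg}(r)+\cD^*_\Gamma(r)
\]
is finite. Then $|Dp|\le C\sigma^*(1)$ and $|Dp(x,t)-Dp(y,t)|\le C\sigma^*(|x-y|)$ almost everywhere in $Q_1$.

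The constant $C$ depends only on $n$, $\lambda$ and $R_0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $0<\alpha<1$ and $1<s\le\infty$. Suppose that $(H)$ holds, that $[A]_{x,\alpha}\le M_0$, and that $u$ is a solution of \eqref{sys} with
\[
\cK_s:=\|u\|_{L_s(L_1)}+\big\|[f(t)]_\alpha+[Dg(t)]_\alpha\big\|_{L_s(-4,0)}<\infty .
\]

(i) We have $\|D^2u\|_{L_s(-1,0;C^\alpha(B_1))}\le C\cK_s$. If $\beta:=\alpha-2/s>0$, then also
\[
\|D\nabla\times u\|_{C^{\beta,\beta/2}(Q_1)}\le C\cK_s .
\]

(ii) If $p\in L_s(L_1)$ and $g_t=\dv\Gamma$ with $\Gamma\in L_s(-4,0;C^\alpha(B_2))$, then
\[
\|Dp\|_{L_s(-1,0;C^\alpha(B_1))}\le C\Big(\cK_s+\|p\|_{L_s(L_1)}+\big\|[\Gamma(t)]_\alpha\big\|_{L_s(-4,0)}\Big).
\]

The constant $C$ depends only on $n,\lambda,\alpha,s$ and $M_0$.
\end{theorem}

\begin{theorem}\label{T3}
Let $u\in L_1(-4,0;W^1_1(B_2))$ satisfy
\[
u_t-D_i(A^{ij}D_ju)+\nabla p=D_if^i,\qquad\dv u=g\quad\mbox{in }Q_2,
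\]
with $f=(f^i)\in L_1(Q_2)$ and a distribution $p$. Then Theorems \ref{T1}(i) and \ref{T2}(i) hold with $D^2u$, $D\nabla\times u$ and $Dg$ replaced by $Du$, $\nabla\times u$ and $g$.
\end{theorem}

\begin{theorem}\label{T4}
In every dimension $n\ge2$ there are tensors satisfying $(H)$ and solutions of \eqref{sys} with $g=0$ of each of the following kinds.

(i) Given a continuous, concave, nondecreasing $\mu$ with $\mu(0)=0$ and $\int_0^1\mu(\rho)\,d\rho/\rho=\infty$: the tensor is scalar, $|A(x,t)-A(y,t)|\le\mu(|x-y|)$, $f=0$, $u\in L_\infty\cap W^{2,1}_2$, and $D\nabla\times u\notin L_\infty(Q_1)$.

(ii) The tensor is scalar and lies in $\DMO_q$ for every $q<1$, $f=0$, $u\in L_\infty\cap W^{2,1}_2$, and $D\nabla\times u\notin L_\infty(Q_1)$.

(iii) $\cD_A(1)<\infty$, $f$ is Lipschitz, $u$ is bounded, and $D^2u\notin L_\infty(Q_1)$.

(iv) Given $0<\alpha<1<s<\infty$: the tensor is scalar, $[A]_{x,\alpha}<\infty$, $f=0$, $u\in L_s(L_1)$, and $D\nabla\times u\notin L_\infty(-1,0;C^\beta(B_1))$ whenever $0\le\beta<1$ and $\beta>\alpha-2/s$.
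\end{theorem}

\begin{remark}
(i) If $F\in\DMO_q$ for some $q\ge1$, then $\cD_F(0+)=0$. The hypothesis on $A$ in Theorem \ref{T1} holds whenever $\cD_A(0+)=0$. If also $\cD_f(0+)=\cD^*_{Dg}(0+)=0$, then $D^2u$ is continuous in $x$ and $D\nabla\times u$ is continuous in $(x,t)$.

(ii) The inclusions $\DMO_2\subset\DMO_1\subset\{F:\cD_F(0+)=0\}$ are strict (Remark \ref{strict}). So Theorem \ref{T1} goes beyond \cite{DKw2} even for scalar $A$. We have not found the condition $\cD_A(0+)=0$ in the literature even for a single parabolic equation. By Theorem \ref{T4}(ii), $\DMO_q$ suffices exactly when $q\ge1$.

(iii) After scaling and covering, the case $s=\infty$ of Theorem \ref{T2} contains \cite[Theorem 1.1]{DLW}, without the term $\|D\nabla\times u\|_{L_2}$ on the right. Indeed, every function in $L_{n/(1-\alpha)}$ is the divergence of a $C^\alpha$ field. The assumption on $g_t$ in (ii) is locally necessary when $f\in L_s(C^\alpha)$, because $g_t=\dv(A^{ij}D_{ij}u+f-\nabla p)$.

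(iv) Serrin's solutions have zero curl, so they leave open whether the $C^{\alpha,\alpha/2}$ estimate of $D\nabla\times u$ needs $u$ to be bounded in time. Theorem \ref{T4}(iv) shows that it does, and that the exponent $\alpha-2/s$ is exact. Theorem \ref{T2} fails for $s=1$ (Remark \ref{sone}).

(v) Our sharpness statements concern conditions on the size of the oscillation. Conditions that exploit cancellation, as in \cite{MM}, are not considered. The tensor in Theorem \ref{T4}(iii) is not scalar, and we do not know whether smallness is needed for scalar $A$.
\end{remark}

The proof of the spatial estimates uses neither the vorticity equation nor a Campanato iteration. We estimate each Littlewood--Paley piece of $u$ at one point by testing the system with a solution of the adjoint system, whose coefficients are averaged at the scale of that piece. This solution decays rapidly and has a rapidly decaying antisymmetric potential. Cutting off the potential gives a compactly supported solenoidal test field, which removes the pressure. The test field is bounded, so only $L_1$ oscillations appear. It is centered at one point, so the scales can be summed before the supremum is taken.

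Several ingredients are borrowed. Freezing coefficients frequency by frequency is the idea of paradifferential calculus \cite{Bo}; see \cite{CHN} for a related use of frozen kernels. Solenoidal test fields built from potentials appear in the pressure-free Caccioppoli inequality of \cite{Ji}. To pass from a priori estimates to regularity we use the mollification and correction scheme of \cite{DKw1}, and we control the correction by duality in the spirit of \cite{Br,EM}. The $L_s(C^\alpha)$ theory of parabolic equations is due to Krylov \cite{Kr}. The example in Theorem \ref{T4}(i) is of a classical type (cf. \cite{Kz}).

Section 2 collects the tools. Section 3 contains the pointwise estimate and the a priori bounds. Section 4 completes the proofs for the velocity, Section 5 treats the pressure, and Section 6 gives the counterexamples.

\medskip
\noindent{\bf Notations:}

$Q_r(x,t)=B_r(x)\times(t-r^2,t)$, $Q_r=Q_r(0,0)$, and $|z|=\max\{|x|,|t|^{1/2}\}$ for $z=(x,t)$.

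$\overline{(F)}_B(t)=\fint_BF(y,t)\,dy$; \ $(\nabla\times u)_{kl}=D_lu_k-D_ku_l$; \ $\psi_r=r^{-n}\psi(\cdot/r)$.

$[\,\cdot\,]_\alpha$ is the H\"older seminorm in $x$, and $[F]_{x,\alpha}=\esssup_t[F(t)]_\alpha$.

$\|v\|_{X(B)}=\sup\{\int v\cdot\theta:\theta\in C_c^\infty(B),\ \|\theta\|_{C^3}\le1\}$, so that $\|v\|_{X(B)}\le\|v\|_{L_1(B)}$.

$\PP$ is the Leray projection on $\R^n$, with symbol $P(\xi)=\mathrm{Id}-\xi\otimes\xi/|\xi|^2$.

$A(\xi)=\xi_i\xi_jA^{ij}$, and $I$ is the tensor $I^{ij}=\delta^{ij}\,\mathrm{Id}$.

$\cM$ is the Hardy--Littlewood maximal operator in $t$, acting on functions extended by zero.

A real Schwartz function is \emph{annular} if its Fourier transform is supported in $\{1\le|\xi|\le2\}$.

On any other cylinder, $o_F$, $\cD_F$ and $\cD_F^*$ are defined as on $Q_2$. They do not increase under restriction.

\section{Preliminary}

Since we shall need adjoint systems, we treat three forms together. For $m\in\{0,1,2\}$ let $\bi$ and $\bj$ run over strings of $2-m$ and $m$ indices, and let $\bi\bj$ be their concatenation. Consider
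\begin{equation}\label{Sm}
u_t+\nabla p=D_\bi F^\bi,\qquad F^\bi:=A^{\bi\bj}D_\bj u+f^\bi,\qquad\dv u=g,
\end{equation}
with $u\in L_1(W^m_1)$ and $f\in L_1$. Thus $m=2$ is \eqref{sys} and $m=1$ is the divergence form. We set $G=D^{m-1}g$ if $m\ge1$. If $m=0$, we require $g=0$ and set $G=0$.

A time $t$ is \emph{regular} if it is a Lebesgue point of $t\mapsto u(t)\in W^m_1$. Almost every time is regular. At such a time $o_G(x,t,\rho)\le\omega_G^*(x,\rho)$ for all $x,\rho$, and
\begin{equation}\label{weak}
\int u(t)\cdot\varphi(t)\,dx=\iint_{\tau<t}\big(u\cdot\varphi_\tau+(-1)^mF^\bi\cdot D_\bi\varphi\big)\,dx\,d\tau .
\end{equation}
This holds for every solenoidal $\varphi$ that is smooth in $x$, is Lipschitz in time together with its $x$-derivatives, and vanishes near the parabolic boundary.

The first lemma converts weighted integrals into oscillations.

\begin{lemma}\label{Losc}
Let $L\ge1$, $F\in L_1(Q_{2L})$, $\bar F=\overline{(F)}_{B_1}$, and let $N(\tau)\ge0$ be measurable. Then
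\begin{align*}
\int_{Q_L}\frac{N|F-\bar F|}{(1+|z|)^{2n+4}}\,dz&\le C\int_1^{2L}\fint_{-\rho^2}^0N(\tau)\,o_F(0,\tau,\rho)\,d\tau\,\frac{d\rho}{\rho^3},\\
\int_{B_L}\frac{|F-\bar F|(y,\tau)}{(1+|y|)^{2n+4}}\,dy&\le C\int_1^{2L}o_F(0,\tau,\rho)\frac{d\rho}{\rho^3},
\end{align*}
where $C=C(n)$.
\end{lemma}

\begin{proof}
For $\rho\ge1$ we have $\int_{B_\rho}|F-\bar F|\,dy\le(1+\rho^n)|B_\rho|\,o_F(0,\tau,\rho)$. For $z\in Q_L$ we have
\[
(1+|z|)^{-2n-4}\le C\int_1^{2L}\rho^{-2n-5}1_{Q_\rho}(z)\,d\rho,
\]
and the same holds with balls in place of cylinders. Now apply Fubini's theorem.
\end{proof}

The next lemma recovers a function from its Littlewood--Paley pieces. Fix $\eta_0\in C_c^\infty(B_{1/2})$ with $\eta_0=1$ on $B_{1/4}$.

\begin{lemma}\label{Lrec}
Let $m\in\{0,1,2\}$, $0<R\le1$, $w\in L_1(B_R(x_1))$ and $\eta=\eta_0((\cdot-x_1)/R)$. Let $E(x,\rho)\ge0$ be measurable and $U\ge R^{-n-5}\|w\|_{X(B_R(x_1))}$. Suppose that for every annular $\psi$, all $x\in B_{R/8}(x_1)$ and all $0<r\le R$,
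\begin{equation}\label{LP}
r^{-m}\Big|\int\eta(y)w(y)\cdot\psi_r(y-x)\,dy\Big|\le C_\psi\Big(\int_r^{2R}\frac{r^2}{\rho^2}E(x,\rho)\frac{d\rho}\rho+\frac{r^2}{R^2}U\Big).
\end{equation}
Put
\[
J(d)=\sup_{x\in B_{R/8}(x_1)}\int_0^{2R}\min\Big\{1,\frac d\rho\Big\}E(x,\rho)\frac{d\rho}\rho ,
\]
and assume $J(2R)<\infty$. Then $D^mw$ has a representative on $B_{R/8}(x_1)$ with
\begin{equation}\label{rec}
|D^mw|\le C\big(J(2R)+U\big),\qquad|D^mw(x)-D^mw(y)|\le C\Big(J(|x-y|)+\frac{|x-y|}RU\Big).
\end{equation}
Here $C$ depends only on $n$ and on $C_\psi$ for finitely many fixed $\psi$.
\end{lemma}

\begin{proof}
Take a radial $\chi$ with $\hat\chi\in C_c^\infty(B_2)$ and $\hat\chi=1$ on $B_1$. Let $\hat\psi=-\xi\cdot\nabla\hat\chi$, so that $\psi$ is annular. With $W=D^m(\eta w)$ we have
\[
\chi_\ep*W=\chi_R*W+\int_\ep^R\psi_r*W\,\frac{dr}r .
\]
By the definition of $X$, $|\chi_R*W|+R|D\chi_R*W|\le CU$. Derivatives of annular functions are annular. Hence $|\psi_r*W(x)|+r|D\psi_r*W(x)|$ is bounded by a constant times the bracket in \eqref{LP}.

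By Fubini's theorem, $\chi_\ep*W$ converges pointwise and boundedly on $B_{R/8}(x_1)$ as $\ep\to0$. The limit represents $D^mw$ and satisfies the first bound.

Let $d=|x-y|$. For $r\le d$ we bound $\psi_r*W$ at $x$ and at $y$ separately. For $r>d$ we integrate its gradient along the segment from $x$ to $y$. The second bound then follows from Fubini's theorem and
\[
\int_0^\rho\min\Big\{1,\frac dr\Big\}\frac{r^2}{\rho^2}\frac{dr}r\le\min\Big\{1,\frac d\rho\Big\}.\qedhere
\]
\end{proof}

We now construct the test fields. A function $h(y,\tau)$ on $\R^n\times(-\infty,0]$ is called \emph{rapidly decreasing} if $|D_y^kh|\le C_{k,M}(1+|y|+|\tau|^{1/2})^{-M}$ for all $k$ and $M$.

\begin{lemma}\label{Ltest}
Let $A=A(\tau)$ satisfy $(H)$ and let $\psi$ be an annular vector field. There are an antisymmetric matrix $\Psi(y,\tau)$, Lipschitz in $\tau$, and functions $\pi(y,\tau)$, $\pi_0(y)$ such that $\phi_k=D_l\Psi_{kl}$ satisfies
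\[
\phi_\tau+(A^{ij})^TD_{ij}\phi=\nabla\Delta\pi\quad(\tau<0),\qquad\psi=\phi(\cdot,0)+\nabla\Delta\pi_0 .
\]
The functions $\Psi,\Psi_\tau,\pi$ are rapidly decreasing and $\pi_0$ is Schwartz, with bounds depending only on $n,\lambda,\psi$.
\end{lemma}

\begin{proof}
Let $b(\tau,\xi)=PA(\tau,\xi)^TP+\lambda|\xi|^2(\mathrm{Id}-P)$. This matrix is real, is even in $\xi$, and commutes with $P$. By $(H)$, $b\eta\cdot\eta\ge\lambda|\xi|^2|\eta|^2$ for all $\eta\in\R^n$. Solve
\[
\hat\phi_\tau=b\,\hat\phi\quad(\tau<0),\qquad\hat\phi(\xi,0)=P\hat\psi .
\]
Then $\phi$ is real and solenoidal, and $\hat\phi$ is supported in $1\le|\xi|\le2$. On this annulus the propagator from time $\tau'$ to time $\tau<\tau'$ has norm at most $e^{-\lambda(\tau'-\tau)}$. Differentiating in $\xi$ and using Duhamel's formula, we obtain by induction
\[
|D_\xi^k\hat\phi|\le C_k(1+|\tau|)^ke^{\lambda\tau}.
\]
So $\phi$ and $\phi_\tau$ are rapidly decreasing. The same is true of their images under Fourier multipliers that are smooth on the annulus. Since $\phi_\tau=-\PP(A^{ij})^TD_{ij}\phi$, we may take
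\[
\Psi=\Delta^{-1}\nabla\times\phi,\qquad\pi=\Delta^{-2}\dv\big((A^{ij})^TD_{ij}\phi\big),\qquad\pi_0=\Delta^{-2}\dv\psi .\qedhere
\]
\end{proof}

Finally, we need solvability for coefficients that are smooth in $x$. Only its qualitative content is used.

\begin{lemma}\label{Lsolv}
Let $A$ satisfy $(H)$ on $\R^n\times(t_1,t_2)$ and have bounded $x$-derivatives of all orders. Let $v_0\in H^k$ be solenoidal and $h\in L_1(t_1,t_2;H^k)$, for all $k$. Then
\[
v_t=\PP\big(D_\bi(A^{\bi\bj}D_\bj v)+h\big),\qquad v(t_1)=v_0,
\]
has a solenoidal solution that lies in $C([t_1,t_2];H^k)$ for all $k$.
\end{lemma}

\begin{proof}
For $K=K(n,\lambda)$ large, $(H)$ gives $(A(\xi)+K\xi\otimes\xi)\eta\cdot\eta\ge\frac\lambda2|\xi|^2|\eta|^2$ for all $\xi,\eta$. The added term corresponds to $K\nabla\dv$, which vanishes on solenoidal fields. G\aa rding's inequality therefore gives
\[
\int A^{ij}D_jv\cdot D_iv\ge\frac\lambda4\|Dv\|^2_{L_2}-C\|v\|^2_{L_2}\qquad\mbox{if }\dv v=0 .
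\]
Apply this to the derivatives of $v$ and absorb the commutators. We get $(D_\bi(A^{\bi\bj}D_\bj v),v)_{H^k}\le C_k\|v\|_{H^k}^2$. The approximate solutions obtained by truncating high frequencies are thus bounded in $L_\infty(H^k)$ for every $k$. A weak-$*$ limit solves the problem. It is continuous in time because $v_t\in L_1(H^k)$.
\end{proof}

\section{Pointwise estimates of velocity}

The main estimate of the paper is the following one. It requires no regularity of $A$.

\begin{theorem}\label{Tpt}
Let $(H)$ hold and let $u$ solve \eqref{Sm} in a cylinder $B\times(t_1,t_2)$ containing $Q_{3R}(x_1,t)$, where $0<R\le\frac12$ and $t$ is regular. Let $N$ be an integrable function with $N(\tau)\ge\|D^mu(\tau)\|_{L_\infty(B_{3R}(x_1))}$. Set
\begin{align*}
E(x,\rho)&=\fint_{t-\rho^2}^t\big(No_A+o_f+o_G\big)(x,\tau,\rho)\,d\tau+o_G(x,t,\rho),\\
U&=R^{-n-5}\Big(\|u(t)\|_{X(B)}+\fint_{t-R^2}^t\|u(\tau)\|_{X(B)}\,d\tau\Big).
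\end{align*}
Then $w=u(\cdot,t)$ satisfies \eqref{LP} with $C_\psi=C(n,\lambda,\psi)$. In particular, if $J(2R)<\infty$, then \eqref{rec} holds with $C=C(n,\lambda)$.
\end{theorem}

\begin{proof}
\emph{Step 0. Normalization.} Fix $x\in B_{R/8}(x_1)$ and $r\le R$, and let $L=R/r\ge1$. Replace $u$ by $r^{-m}u(x+ry,t+r^2\tau)$. Replace $A$, $f$, $G$ and $\eta$ by their values at the same point, and rescale $N$ in time accordingly. We keep the old names. The system \eqref{Sm} is preserved, and the left side of \eqref{LP} becomes $|\int\eta u(0)\cdot\psi\,dy|$. Now $\eta\in C_c^\infty(B_L)$, $\eta=1$ on $B_{L/8}$, and $|D^k\eta|\le C_k$. A bar denotes the spatial mean over $B_1$. The tensor $\bar A(\tau)$ satisfies $(H)$; we extend it by $I$ to $\tau\le-L^2$.

\smallskip
\emph{Step 1. The test field.} Apply Lemma \ref{Ltest} to $\bar A$ and $\psi$. Let $\zeta(y,\tau)=\eta(y)\zeta_0(\tau/L^2)$, where $\zeta_0$ is smooth, equals $1$ on $[-\frac14,0]$ and vanishes on $(-\infty,-\frac12]$. Put
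\[
\varphi_k=D_l(\zeta\Psi_{kl}).
\]
Since $\Psi$ is antisymmetric, $\varphi$ is solenoidal. It is rapidly decreasing uniformly in $L$, and $\int\varphi\,dy=0$. Define $e$ and $e_0$ by
\begin{equation}\label{errs}
\varphi_\tau+(\bar A^{ij})^TD_{ij}\varphi=\nabla\Delta(\zeta\pi)+e,\qquad\eta\psi=\varphi(0)+\nabla\Delta(\eta\pi_0)+e_0 .
\end{equation}
They are compactly supported in $B_L$ and rapidly decreasing. By Lemma \ref{Ltest} they vanish on $Q_{L/8}$ and $B_{L/8}$ respectively. Hence
\begin{equation}\label{errb}
\|e(\tau)\|_{C^3}+\|e_0\|_{C^3}\le CL^{-n-9}.
\end{equation}

\smallskip
\emph{Step 2. Testing the system.} Write $F^\bi=\bar A^{\bi\bj}D_\bj u+\bar f^\bi+H^\bi$, so that
\[
|H|\le CN|A-\bar A|+|f-\bar f|\quad\mbox{in }Q_L .
\]
The term $\bar f$ contributes nothing to \eqref{weak}, because $\int D_\bi\varphi\,dy=0$. Integrating the term with $\bar A$ by parts and using \eqref{errs}, we find
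\begin{align*}
\int\eta u(0)\cdot\psi={}&(-1)^m\int_{Q_L}H^\bi\cdot D_\bi\varphi-\int_{Q_L}g\,\Delta(\zeta\pi)-\int_{B_L}g(0)\,\Delta(\eta\pi_0)\\
&+\int_{Q_L}u\cdot e+\int_{B_L}u(0)\cdot e_0 .
\end{align*}
For a test function $\theta(y)$, the integral $\int g\Delta\theta$ equals $\int(G-\bar G)\Delta\theta$ if $m=1$, and $-\int(G-\bar G)\cdot\nabla\theta$ if $m=2$. It vanishes if $m=0$. By Lemma \ref{Losc}, the first three terms on the right are therefore at most
\[
C\int_1^{2L}E(x,r\rho)\frac{d\rho}{\rho^3}=C\int_r^{2R}\frac{r^2}{\rho^2}E(x,\rho)\frac{d\rho}\rho ,
\]
with $E$ written in the original variables.

\smallskip
\emph{Step 3. The cutoff errors.} Return to the original variables and use \eqref{errb}, $m\le2$ and $r\le1$. The last two terms are at most
\[
CL^{-n-9}\Big(r^{-n-7}\int_{t-R^2}^t\|u(\tau)\|_{X(B)}\,d\tau+r^{-n-5}\|u(t)\|_{X(B)}\Big)\le C\frac{r^2}{R^2}U .
\]
This proves \eqref{LP}.
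\end{proof}

We use Theorem \ref{Tpt} in two settings. The constant $\delta_0=\delta_0(n,\lambda)$ is fixed in the next proof.

\smallskip
(I) $s=\infty$, $\cD_A(R_0)\le\delta_0$, and $\cF:=\cD_f(1)+\cD_G^*(1)<\infty$.

(II) $1<s\le\infty$, $[A]_{x,\alpha}\le M_0$, and $\cF:=\|\Lambda\|_{L_s}<\infty$, where $\Lambda(t)=[f(t)]_\alpha+[G(t)]_\alpha$.

\smallskip
\noindent The definitions give, for almost every $t$,
\begin{equation}\label{Jb}
J(d)\le
\begin{cases}
2\big(\|N\|_{L_\infty}\cD_A(d)+\cD_f(d)+\cD_G^*(d)\big)&\mbox{in (I)},\\
Cd^\alpha\cM(M_0N+\Lambda)(t)&\mbox{in (II)}.
\end{cases}
\end{equation}
From now on $C$ may depend on $R_0$ in (I), and on $\alpha,s,M_0$ in (II).

\begin{lemma}\label{Lap}
Let $1\le R_1<R_2\le2$ and $m\in\{0,1,2\}$. Let $u$ solve \eqref{Sm} in $Q_{R_2}$ under $(H)$ and either (I) or (II). Put $\Phi(a)=\|D^mu\|_{L_s(-a^2,0;L_\infty(B_a))}$. If $\Phi(R_2)<\infty$, then
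\[
\Phi(R_1)\le C\cF+C(R_2-R_1)^{-n-5}\|u\|_{L_s(-R_2^2,0;X(B_{R_2}))}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the norm of $u$ on the right. Take $R_1\le a<b\le R_2$ and $R=\min\{R_0/2,(b-a)/3\}$; in (II) the number $R_0\le1$ is chosen below. Apply Theorem \ref{Tpt} at the points of $Q_a$, with $N(\tau)=\|D^mu(\tau)\|_{L_\infty(B_b)}$ on $(-b^2,0)$. By \eqref{rec}, \eqref{Jb} and the maximal theorem,
\[
\Phi(a)\le\vartheta\,\Phi(b)+C\cF+C(b-a)^{-n-5}Y .
\]
Here $\vartheta=C(n,\lambda)\delta_0$ in (I), and $\vartheta=C(n,\lambda,\alpha,s)M_0R_0^\alpha$ in (II). Choose $\delta_0$, respectively $R_0$, so that $\vartheta\le\frac12$. Now iterate along $a_k=R_2-\kappa^k(R_2-R_1)$, where $\kappa^{n+5}=\frac34$. The resulting series converges, and $2^{-k}\Phi(a_k)\to0$.
\end{proof}

\section{Regularity of velocity}

We now remove the assumption $\Phi(R_2)<\infty$. Throughout this section $m\in\{1,2\}$. The first lemma applies Lemma \ref{Lap} to the adjoint system.

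\begin{lemma}\label{Ldual}
Let $A$ be as in Lemma \ref{Lsolv} on $\R^n\times\R$, with $\cD_A(R_0)\le\delta_0$. Let $e\in L_1(-4,0;H^k)$ for all $k$, and let $v$ be the solution of
\[
v_t=\PP D_\bi(A^{\bi\bj}D_\bj v+e^\bi),\qquad v(-4)=0,
\]
given by that lemma. Then
\[
\sup_{-4<t<0}\|v(t)\|_{X(B_2)}\le C(n,\lambda,R_0)\|e\|_{L_1(\R^n\times(-4,0))}.
\]
\end{lemma}

\begin{proof}
Fix $t_0\in(-4,0)$ and $\psi\in C_c^\infty(B_2)$ with $\|\psi\|_{C^3}\le1$. The Schauder estimate for the Newtonian potential gives $\|\PP\psi\|_{C^2(\R^n)}\le C$. Define
\[
\check A^{\bj\bi}(x,\tau)=(A^{\bi\bj})^T(x,t_0-\tau)\quad(\tau>0),\qquad\check A=I\quad(\tau\le0).
\]
Then $\check A$ satisfies $(H)$. Since the time averages in $\omega_A$ are two-sided, $\cD_{\check A}\le\cD_A$. By Lemma \ref{Lsolv} we can solve
\[
w_\tau=\PP D_\bj(\check A^{\bj\bi}D_\bi w)\quad(0<\tau<4),\qquad w(0)=\PP\psi .
\]
Integrating $\frac d{dt}\int v(t)\cdot w(t_0-t)\,dx$ gives
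\[
\int v(t_0)\cdot\psi=(-1)^m\int_{-4}^{t_0}\!\int e^\bi(t)\cdot D_\bi w(t_0-t)\,dx\,dt .
\]
It is therefore enough to bound
\[
N(\tau)=\sup_{0\le\tau'\le\tau}\|D^{2-m}w(\tau')\|_{L_\infty(\R^n)},\qquad0\le\tau\le4 .
\]
This function is finite by the Sobolev embedding.

Set $w=\PP\psi$ for $\tau<0$. Then $w$ solves \eqref{Sm} for all $\tau<4$, with $2-m$ in place of $m$, with the tensor $\check A$, and with
\[
g=0,\qquad f^\bj=-1_{\{\tau<0\}}I^{\bj\bi}D_\bi\PP\psi .
\]
This $f$ is uniformly Lipschitz in $x$, so $\cD_f(1)\le C$. Lemma \ref{Lap} on the translates of $Q_2$ gives
\[
N(\tau)\le C+C\sup_{x,\ \tau'\le\tau}\|w(\tau')\|_{X(B_2(x))}.
\]

Let $\theta\in C_c^\infty(B_2(x))$ with $\|\theta\|_{C^3}\le1$. The field $D^m\PP\theta$ is bounded in $L_2$, and it is $O(|y-x|^{-n-m})$ outside $B_4(x)$. Since $m\ge1$, we get $\|D^m\PP\theta\|_{L_1}\le C$. Hence for $0\le\tau'\le\tau$,
\[
\Big|\int w(\tau')\cdot\theta\Big|\le\Big|\int\PP\psi\cdot\theta\Big|+\int_0^{\tau'}\!\!\int|\check A^{\bj\bi}D_\bi w\cdot D_\bj\PP\theta|\le C+C\int_0^\tau N .
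\]
For $\tau'<0$ the bound is immediate. Gronwall's inequality gives $N(4)\le C$.
\end{proof}

We fix $\delta=\delta_0/3$.

\begin{lemma}\label{Lreg}
Let $u\in L_s(L_1)$ solve \eqref{Sm} in $Q_2$ under $(H)$. Assume either (II), or (I) with $\delta$ in place of $\delta_0$. Then
\[
\|D^mu\|_{L_s(-9/4,0;L_\infty(B_{3/2}))}\le C\big(\|u\|_{L_s(L_1)}+\cF\big).
\]
\end{lemma}

\begin{proof}
In (II) we also have $\cD_A(R_0)\le\delta$ for a suitable $R_0$. Take $\chi\in C_c^\infty(B_{15/8})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{7/4}$. Let $\tilde A=\chi A+(1-\chi)I$ for $-4<t<0$, and $\tilde A=I$ at other times. Then $\tilde A$ satisfies $(H)$ on $\R^{n+1}$, and $\omega_{\tilde A}\le2\omega_A+C\rho$. Thus
\[
\cD_{\tilde A}(r)\le2\cD_A(r)+Cr\log(e/r)\qquad(r\le1).
\]
After decreasing $R_0$ we have $\cD_{\tilde A}(R_0)\le\delta_0$.

Let the subscript $\ep$ denote mollification in $x$ with a nonnegative kernel supported in $B_\ep$, where $\ep<\frac18$. Mollification preserves $(H)$. By Fubini's theorem it does not increase $\cD$, $\cD^*$ or $[\,\cdot\,]_\alpha$, the mollified data being taken on $Q_{13/8}$. Put
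\[
e^\bi=\chi\big((\tilde A^{\bi\bj}D_\bj u)_\ep-\tilde A^{\bi\bj}_\ep D_\bj u_\ep\big).
\]
Then $e\in L_1(H^k)$ for all $k$. Also $\|e\|_{L_1}\to0$ as $\ep\to0$, because $D^mu\in L_1$ and $\tilde A_\ep\to\tilde A$ boundedly almost everywhere.

Let $v^\ep$ be the solution in Lemma \ref{Ldual} for $\tilde A_\ep$ and $e$. That lemma shows that $v^\ep\to0$ in $L_\infty(-4,0;X(B_2))$. In $Q_{13/8}$ the field $u_\ep-v^\ep$ solves \eqref{Sm} with the tensor $\tilde A_\ep$ and the data $f_\ep,g_\ep$. Its $m$-th derivatives lie in $L_s(L_\infty)$. So Lemma \ref{Lap} applies with $R_1=\frac32$ and $R_2=\frac{13}8$, and gives
\[
\|D^m(u_\ep-v^\ep)\|_{L_s(-9/4,0;L_\infty(B_{3/2}))}\le C\big(\|u\|_{L_s(L_1)}+\cF\big)+o(1).
\]
Since $u_\ep-v^\ep\to u$ as distributions, the lemma follows by lower semicontinuity.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1}(i), \ref{T2}(i) and \ref{T3}]
Let $N(t)=\|D^mu(t)\|_{L_\infty(B_{3/2})}$ on $(-\frac94,0)$. By Lemma \ref{Lreg}, its $L_s$ norm is at most $C\cK$ in (I) and at most $C\cK_s$ in (II).

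Apply Theorem \ref{Tpt} with $R=\frac1{12}$ at the points of $Q_{5/4}$, and use \eqref{Jb}. For pairs of points at distance at least $R/8$, use the bound by $N$ instead. For almost every $t\in(-\frac{25}{16},0)$ and for $x,y\in B_{5/4}$ we obtain
\begin{equation}\label{spat}
|D^mu(x,t)-D^mu(y,t)|\le
\begin{cases}
C\sigma(|x-y|)&\mbox{in (I)},\\
C|x-y|^\alpha\cM\big(N+\Lambda+\|u\|_{L_1(B_2)}\big)(t)&\mbox{in (II)}.
\end{cases}
\end{equation}
Together with the maximal theorem, this proves the estimates of $D^mu$.

It remains to treat $V=D^{m-1}\nabla\times u$. By \eqref{Sm}, $V_t$ is a constant-coefficient combination of second $x$-derivatives of $F$. Let $V_r$ be the mollification of $V$ in $x$ at scale $r\le\frac18$. Then $|\partial_tV_r(x,t)|\le Cr^{-2}o_F(x,t,r)$. Hence, for $(x,t)\in Q_1$ and $t-r^2\le t'\le t$,
\begin{equation}\label{time}
|V_r(x,t)-V_r(x,t')|\le C\fint_{t-r^2}^t\big(No_A+o_{D^mu}+o_f\big)(x,\tau,r)\,d\tau .
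\end{equation}

Consider (I). We have $\omega_A(x,t,r)\le C\omega_A(x,t,\rho)$ for $r\le\rho\le2r$, and so $\omega_A(x,t,r)\le C\cD_A(r)$. The same holds for $f$. By \eqref{spat}, both the right side of \eqref{time} and $|V-V_r|$ are at most $C\sigma(r)$. This gives the modulus of $V$ at parabolic distances up to $\frac18$. Larger distances are covered by the bound on $N$.

Consider (II). From \eqref{spat}, \eqref{time} and H\"older's inequality in time,
\[
\fint_{Q_r(x,t)}|V-V_r(x,t)|\le Cr^{\alpha-2/s}\cK_s .
\]
Campanato's characterization of parabolic H\"older spaces finishes the proof.
\end{proof}

\section{Estimates of pressure}

Here $m=2$ and $F=A^{ij}D_{ij}u+f$. The divergence of \eqref{sys} gives, for almost every $t$,
\begin{equation}\label{peq}
\Delta p=\dv(F-\Gamma)\quad\mbox{in }B_2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}(ii)]
By \eqref{spat}, the seminorm $[F(t)]_\alpha$ over $B_{5/4}$ has norm at most $C\cK_s$ in $L_s(-1,0)$. The interior Schauder estimate for \eqref{peq} bounds $\|Dp(t)\|_{C^\alpha(B_1)}$ by
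\[
C\big(\|p(t)\|_{L_1}+[F(t)]_\alpha+[\Gamma(t)]_\alpha\big).
\]
Take the $L_s$ norm in $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}(ii)]
Let $R=\frac1{12}$ and $N=C\cK\ge\|D^2u\|_{L_\infty(Q_{3/2})}$. Fix $(x_1,t)\in Q_1$, where $t$ is regular and is a Lebesgue point of $p,A,f,\Gamma$ as $L_1$-valued functions. Then \eqref{peq} holds at time $t$. We check \eqref{LP} for $w=p(\cdot,t)$ with $m=1$.

Rescale as in Step 0 of the proof of Theorem \ref{Tpt}. The field $\Gamma$ is rescaled like $f$, and $p$ receives the factor $r^{-1}$. All functions below are taken at $\tau=0$. For a scalar annular $\psi$ let $\Theta=\Delta^{-1}\psi$. Write
\[
\eta\psi=\Delta(\eta\Theta)+e_1,\qquad(\bar A^{ij})^T\nabla D_{ij}(\eta\Theta)=\eta\,(\bar A^{ij})^T\nabla D_{ij}\Theta+e_2 .
\]
As before, $e_1$ and $e_2$ satisfy the bound in \eqref{errb}. Let $H'=(A^{ij}-\bar A^{ij})D_{ij}u+f-\bar f-\Gamma+\bar\Gamma$. By \eqref{peq},
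\[
\int\eta p\,\psi=-\int H'\cdot\nabla(\eta\Theta)-\int\eta u\cdot(\bar A^{ij})^T\nabla D_{ij}\Theta+\int p\,e_1-\int u\cdot e_2 .
\]
Lemma \ref{Losc} bounds the first term. In the second, $(\bar A^{ij})^T\nabla D_{ij}\Theta$ is a combination of fixed annular fields with bounded coefficients, so Theorem \ref{Tpt} applies. The last two terms are handled as in Step 3. Thus \eqref{LP} holds with $E$ and $U$ replaced by
\[
E(x,\rho)+(No_A+o_f+o_\Gamma)(x,t,\rho)\qquad\mbox{and}\qquad U+R^{-n-5}\|p(t)\|_{L_1(B_2)} .
\]
For these quantities $J(d)+dU/R\le C\sigma^*(d)$. Lemma \ref{Lrec} gives the conclusion.
\end{proof}

\section{Counterexamples}

We begin with an estimate for coefficients that oscillate only on a sparse set of times. Given numbers $\mu_k\in(0,1]$, put
\[
T_k=\bigcup_{i\in\mathbb Z}\big(i16^{-k},(i+\mu_k)16^{-k}\big).
\]

\begin{lemma}\label{Lsp}
Let $(\mu_k)_{k\ge0}$ be nonincreasing with $\mu_k\le C\mu_{2k}$. Let $b=\sum_k1_{T_k}(t)c_k(x,t)$, where $|c_k|\le1$, $|Dc_k|\le2^k$, and $c_k=0$ for $|t|\ge4^{-k}$. Then for $0<q\le1$ and $2^{-j-1}<\rho\le2^{-j}$ we have $\omega_b^{(q)}(\rho)^q\le C_q\mu_j$.
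\end{lemma}

\begin{proof}
On a ball of radius $\rho$, the $k$-th term differs from its mean by at most $C\min\{1,2^{k-j}\}$. It vanishes unless $t\in T_k\cap(-4^{-k},4^{-k})$. In a time interval of length $2\rho^2$, this set has relative measure at most $C\mu_k4^{j-k}$ if $k\ge j$, and at most $C\mu_k$ if $j/2\le k<j$. Since $|\cdot|^q$ is subadditive,
\[
\omega_b^{(q)}(\rho)^q\le C\sum_{k\ge j}\mu_k4^{j-k}+C\sum_{j/2\le k<j}\mu_k2^{q(k-j)}+C\sum_{k<j/2}2^{q(k-j)} .
\]
The first two sums are at most $C_q\mu_j$. So is the third, because the doubling condition forces $\mu_j$ to decay at most like a power of $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Let $e_2$ be the second coordinate vector. If $V(x_1,t)$ solves $V_t=aV_{11}$, then $u=Ve_2$ and $p=0$ solve \eqref{sys} with $A=aI$ and $f=g=0$. Moreover $D_1(\nabla\times u)_{21}=V_{11}$. In (i) and (ii) we write $z=(x_1,t)$.

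\smallskip
(i) Let $\chi\in C_c^\infty(\{|z|<1\})$ satisfy $0\le\chi\le1$ and $\chi=1$ for $|z|\le\frac12$. Put $\chi_k=\chi(2^kx_1,4^kt)$ and $\mu_k=\mu(2^{-k})$. For small $\ep>0$ define
\[
\ell=\ep\sum_{k\ge1}\mu_k\chi_k,\qquad V=\Big(\frac{x_1^2}2+t\Big)e^\ell .
\]
As $z\to0$, we have $\ell\to\infty$ and $\ell=o(\log\frac1{|z|})$. A direct computation gives $V_{11}=e^\ell(1+b_1)$ and $V_t=e^\ell(1+b_2)$, where $b_1,b_2$ vanish for $|z|\ge\frac12$ and
\[
|D_1^i\partial_t^jb_1|+|D_1^i\partial_t^jb_2|\le C_{ij}\,\ep\,\mu(|z|)|z|^{-i-2j}.
\]
So $V$ is bounded, $V\in W^{2,1}_2$, and $V_{11}$ is unbounded.

The coefficient $a=V_t/V_{11}$ satisfies $|a-1|\le C\ep\mu(|z|)$ and $|D_1a|\le C\ep\mu(|z|)/|z|$. For two points at distance $d$ at the same time, use the first bound if $|z|\le2d$ and the second otherwise. By the concavity of $\mu$, the values of $a$ differ by at most $C\ep\mu(d)$. Take $\ep$ small.

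\smallskip
(ii) Use the construction in (i) with $\mu(\rho)=1/\log(e^2/\rho)$ for $\rho\le1$. Then $V_t-V_{11}=\sum_{k\ge0}Z_k$, where $Z_k=(\chi_k-\chi_{k+1})(V_t-V_{11})$. The function $Z_k$ is supported in $2^{-k-2}\le|z|\le2^{-k}$, and
\[
|D_1^i\partial_t^jZ_k|\le C_{ij}\,\ep\,\mu_k2^{k(i+2j)}e^\ell .
\]
Let $h_k(t)=\int_0^t(\mu_k^{-1}1_{T_k}-1)\,d\tau$, so that $|h_k|\le16^{-k}$. Put $\tilde V=V+\sum_kh_kZ_k$. For small $\ep$ we have
\[
\tfrac12e^\ell\le\tilde V_{11}\le2e^\ell,\qquad|D_1\tilde V_{11}|\le Ce^\ell/|z| ,
\]
\[
\tilde V_t-\tilde V_{11}=\sum_k\mu_k^{-1}1_{T_k}Z_k+\sum_kh_k(\partial_t-D_{11})Z_k .
\]
Therefore
\[
a:=\frac{\tilde V_t}{\tilde V_{11}}=1+\sum_k1_{T_k}c_k+c,\qquad c_k=\frac{Z_k}{\mu_k\tilde V_{11}},
\]
where $|c_k|+2^{-k}|Dc_k|+|c|+|Dc|\le C\ep$. The supports of the $c_k$ have bounded overlap, so $|a-1|\le\frac12$ for small $\ep$. By Lemma \ref{Lsp}, $\omega_a^{(q)}(\rho)\le C_q\mu(\rho)^{1/q}$. This is a Dini function for every $q<1$, while $\tilde V_{11}$ is unbounded.

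\smallskip
(iii) We first construct in $\R^2$ a decaying stationary solution for a smooth tensor that equals $I$ outside $B_2$. Call a symmetric $3$-tensor \emph{degenerate} if it has the form $c\,\nu\otimes\nu\otimes\nu$ with $c\in\R$ and $|\nu|=1$. Let $\Psi_0$ be smooth and equal to $\log|x|$ for $|x|\ge1$. In that region $D^3\Psi_0$ is nonzero and trace free, hence not degenerate.

By Sard's theorem, the map
\[
(x,c,\nu)\mapsto c\,\nu\otimes\nu\otimes\nu-D^3\Psi_0(x)
\]
between four-dimensional manifolds has arbitrarily small regular values $S$. Points with $c=0$ are critical. Let $\Pi$ be the cubic form with $D^3\Pi=S$. Set $\Psi=\Psi_0+\chi\Pi$, where $\chi\in C_c^\infty(B_2)$ equals $1$ near $\overline{B_1}$. If $S$ is small, the set $Z$ where $D^3\Psi$ is degenerate lies in $B_1$. It is finite, and $D^3\Psi\ne0$ on it.

Let $\Phi=\nabla^\perp\Psi$. Off $Z$ the vectors $\nabla D_j\Phi_l$ span $\R^2$. Indeed, a symmetric $3$-tensor on $\R^2$ that is annihilated by a nonzero vector is degenerate. Choose $p_0\in C_c^\infty(B_2)$ with $\nabla p_0=\Delta\Phi$ on $Z$. With a cutoff, split
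\[
\nabla p_0-\Delta\Phi=w'+w'',\qquad w',w''\in C_c^\infty(B_2),
\]
where $w'$ is supported near $Z$ and is as small as we like, and $w''$ vanishes near $Z$. Then $w''=b_{jl}\nabla D_j\Phi_l$ for some $b_{jl}\in C_c^\infty(B_2)$. Define
\[
\mathcal B^{ij}_{kl}=\frac{w'_k\,D_{ij}\Phi_l}{|D^2\Phi|^2}+\delta_{ik}b_{jl} .
\]
Then $(I+\mathcal B)^{ij}D_{ij}\Phi=\nabla p_0$. The first part of $\mathcal B$ is small, and the second contributes nothing to the form in $(H)$ when $\xi\cdot\eta=0$. So $I+\mathcal B$ satisfies $(H)$. In $\R^n$ we regard these objects as functions of $x'=(x_1,x_2)$ and extend $\Phi,w',b$ by zero components. The indices in $\delta_{ik}$ run up to $n$, and both properties persist.

Now let $y_k=(2^{-k},0)$ and $r_k=4^{-k}$ for $k\ge4$. Let $\zeta\in C_c^\infty(B_{1/4})$ equal $1$ on $B_{1/8}$. With $X_k=(x'-y_k)/r_k$, put
\[
A=I+\sum_k\mathcal B(X_k),\qquad p=\sum_kk\,r_k\,p_0(X_k),
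\]
\[
u=\sum_kk\,r_k^3\,\nabla^\perp\big[\zeta(2^k(x'-y_k))\,\Psi(X_k)\big].
\]
The $k$-th terms are supported in the disjoint sets $|x'-y_k|<2^{-k-2}$. The series for $u$ converges uniformly and in $W^2_1$. The system \eqref{sys} holds with $g=0$, with $f=-\Delta u$ on the sets $2^{-k-3}\le|x'-y_k|\le2^{-k-2}$, and with $f=0$ elsewhere. On the $k$-th of these sets $|Df|\le Ck^2r_k^316^k$, so $f$ is Lipschitz. For $|x'-y_k|<2r_k$ we have $D^2u=k(D^2\Phi)(X_k)$, so $D^2u$ is unbounded.

Finally, the mean oscillation of $\mathcal B(X_k)$ on $B_\rho(x)$ is at most $C\min\{\rho/r_k,r_k^2/\rho^2\}$. It vanishes for $\rho<|x'-y_k|-2r_k$. Its integral against $d\rho/\rho$ is therefore at most $C$, and it is at most $C4^{-k}$ if $|x'-y_k|\ge2^{-k-2}$. For each $x$ the latter condition holds for all but at most one $k$. Hence $\cD_A(1)<\infty$.

\smallskip
(iv) The function $h=\frac12x_1^2x_2-\frac16x_2^3$ is harmonic, and $D_{11}\nabla h=e_2$. Let $\chi\in C_c^\infty((-2,-1))$ satisfy $0\le\chi\le1$ and $\max\chi=1$. Let $r_k=2^{-k}$. On the disjoint time intervals $(-2r_k^2,-r_k^2)$, for large $k$, set
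\[
\kappa=k^{-2}r_k^{-2/s},\qquad W=\kappa\,r_k^{2+\alpha}\chi(t/r_k^2)\sin(x_1/r_k),\qquad b=\frac{W_t-W_{11}}{\kappa+W_{11}} .
\]
Set $\kappa=W=b=0$ at all other times. On the $k$-th interval $|b|+r_k|Db|\le Cr_k^\alpha$. Hence $|b|\le\frac12$ and $[b]_{x,\alpha}\le C$. The pair
\[
u=\kappa(t)\nabla h+We_2,\qquad p=-\kappa'(t)h
\]
solves \eqref{sys} with $a^{ij}=\delta^{ij}+b\,\delta^{i1}\delta^{j1}$ and $f=g=0$. Since $\kappa\in L_s$, both $u$ and $D^2u$ lie in $L_s(L_\infty)$. But $D_1(\nabla\times u)_{21}=W_{11}$ oscillates at scale $r_k$ with amplitude $k^{-2}r_k^{\alpha-2/s}$. Its $C^\beta$ norm in $x$ is thus unbounded in time when $\beta>\alpha-2/s$.
\end{proof}

\begin{remark}\label{strict}
(i) Let $\mu_k=(k+3)^{-1}\log^{-2}(k+3)$ and
\[
a=2+\sum_k1_{T_k\cap(-4^{-k},-4^{-k-1})}(t)\sin(2^kx_1).
\]
By Lemma \ref{Lsp}, $a\in\DMO_1$. For large $k$ and $2^{-k-1}<\rho\le2^{-k}$, the cylinder centered at $(0,-4^{-k}/2)$ gives $\omega_a^{(q)}(\rho)\ge c\mu_k^{1/q}$. So $a\notin\DMO_q$ for every $q>1$. Compare the question in \cite[Remark 1.5]{DEK}.

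(ii) Let $0\le b_0\in C_c^\infty(\R^2)$ be nonzero and supported in the unit disc. With $X_k$ as in the proof of Theorem \ref{T4}(iii), let $a=1+\sum_{k\ge4}k^{-1}b_0(X_k)$. The last paragraph of that proof gives $\cD_a(r)\le C_Kr\log(e/r)+C/K$ for every $K$. So $\cD_a(0+)=0$. But $\omega^{(1)}_a(\rho)\ge c/k$ for $4^{-k}\le\rho\le2\cdot4^{-k}$, so $a\notin\DMO_1$.
\end{remark}

\begin{remark}\label{sone}
The estimate of $D^2u$ in Theorem \ref{T2} fails for $s=1$, even when $A=I$. Let $b=\sum_{k\ge2}2^{-k\alpha}\cos(2^kx_1)\in C^\alpha$. Let $u=We_2$, where $W$ vanishes initially and
\[
W_t-W_{11}=\ep^{-1}1_{(-1/2-\ep,-1/2)}(t)\,b(x_1).
\]
Then $\cK_1\le C$. At time $-\frac12+\tau$ with $\ep\le\tau\le\frac1{16}$, the coefficient of $\cos(2^kx_1)$ in $W_{11}$ has modulus at least $2^{k(2-\alpha)}e^{-2\cdot4^k\tau}$. Choosing $4^k$ comparable to $1/\tau$ gives $[W_{11}]_\alpha\ge c/\tau$. Hence $\|D^2u\|_{L_1(-1,0;C^\alpha(B_1))}\to\infty$ as $\ep\to0$.
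\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

\bibitem{BP} D. Bothe, J. Pr\"uss, $L_p$-theory for a class of non-Newtonian fluids, SIAM J. Math. Anal. 39 (2007), 379--421.

\bibitem{Br} H. Brezis, On a conjecture of J. Serrin, Rend. Lincei Mat. Appl. 19 (2008), 335--338.

\bibitem{CHN} K. Chen, R. Hu, Q.-H. Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.

\bibitem{CD} J. Choi, H. Dong, Gradient estimates for Stokes systems with Dini mean oscillation coefficients, arXiv:1803.05560.

\bibitem{DEK} H. Dong, L. Escauriaza, S. Kim, On $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators, arXiv:1912.08762.

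\bibitem{DKi} H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, arXiv:1607.04361.

\bibitem{DKw1} H. Dong, H. Kwon, Interior and boundary mixed norm derivative estimates for nonstationary Stokes equations, arXiv:2308.09220.

\bibitem{DKw2} H. Dong, H. Kwon, Spatial $C^1$, $C^2$, and Schauder estimates for nonstationary Stokes equations with Dini mean oscillation coefficients, arXiv:2412.20125.

\bibitem{DP} H. Dong, T. Phan, Mixed-norm $L_p$-estimates for non-stationary Stokes systems with singular VMO coefficients and applications, arXiv:1805.04143.

\bibitem{DL} R. Dong, D. Li, Interior pointwise $C^{1,\alpha}$ estimates for Stokes systems in divergence form, arXiv:2304.03529.

\bibitem{DLW} R. Dong, D. Li, L. Wang, Interior second order H\"older regularity for Stokes systems, arXiv:2401.09841.

\bibitem{EM} L. Escauriaza, S. Montaner, Some remarks on the $L^p$ regularity of second derivatives of solutions to non-divergence elliptic equations and the Dini condition, Rend. Lincei Mat. Appl. 28 (2017), 49--63.

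\bibitem{Ji} B. J. Jin, On the Caccioppoli inequality of the unsteady Stokes system, Int. J. Numer. Anal. Model. Ser. B 4 (2013), 215--223.

\bibitem{Kz} S. N. Kruzhkov, Estimates for the highest derivatives of solutions of elliptic and parabolic equations with continuous coefficients, Math. Notes 2 (1967), 824--830.

\bibitem{Kr} N. V. Krylov, The Calder\'on--Zygmund theorem and parabolic equations in $L_p(\R,C^{2+\alpha})$-spaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 799--820.

\bibitem{MM} V. Maz'ya, R. McOwen, Gilbarg--Serrin equation and Lipschitz regularity, arXiv:2108.05764.

\bibitem{Se} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 9 (1962), 187--195.

\bibitem{So} V. A. Solonnikov, Estimates for solutions of nonstationary Navier--Stokes equations, J. Soviet Math. 8 (1977), 467--529.

\end{thebibliography}

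\end{document}
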